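\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\hbar}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ss}{\mathcal S}
\newcommand{\UU}{\mathfrak U}
\newcommand{\Sum}{\sum\nolimits}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Zhu}{Zhu}
\DeclareMathOperator{\gr}{gr}

\title{\textbf{\large A SHORT PROOF OF THE CHIRALIZATION OF STAR-PRODUCTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Castellan showed that star-products on the symmetric algebra of a Lie
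algebra, or of a central extension, can be lifted along the Zhu functor, and found an
exponential formula for the lifts of the Gutt and Moyal--Weyl products. We prove both
statements without the structure theory of $\h$-vertex algebras. One commutator,
computed by partial fractions, reduces the formula to the binomial theorem and also
determines the Zhu algebra. An arbitrary quantization map is then lifted by an
explicit rule that commutes with the translation operator.
\end{abstract}

\section{Introduction}

Zhu's construction \cite{Zhu} turns a vertex algebra $V$ into an associative algebra.
In the form given by Huang \cite{Hua}, one writes the vertex operators in a new
coordinate,
\begin{equation}\label{eq:Yh}
Y_\h(A,z):=Y\Big(A,\frac1\h\log(1+\h z)\Big)=\sum_{n\in\mathbb Z}A_{(n,\h)}z^{-n-1},
\end{equation}
and equips $V/V_{(-2,\h)}V$ with the product $A*B:=A_{(-1,\h)}B$. Castellan
\cite{Cas} axiomatized the operators $Y_\h$ under the name of $\h$-vertex algebras,
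in order to lift star-products from Poisson algebras to Poisson vertex algebras. We
give a short proof of his main result. It concerns a vertex Lie algebra $R$ whose
$\la$-bracket may have constant terms, and it has two parts.
\begin{itemize}
\item The chiral star-product on $\Ss(R)$ defined by symmetrization is the
exponential of an explicit operator built from the Poisson $\la$-bracket
(\cite[\S4.4]{Cas}; Theorem \ref{thm:formula} below).
\item If $R=\CC[\del]\otimes\g$, every quantization map $\Ss(\g)\to\UU(\g)$ lifts to
a quantization map $\Ss(R)\to V(R)$, and the lift chiralizes the corresponding
star-product (\cite[\S4.3]{Cas}; Theorem \ref{thm:lift} below).
\end{itemize}

\subsection{The argument and earlier work}

The proof in \cite{Cas} passes through $\h$-analogues of Goddard's theorem, the
Borcherds identity, quasi-associativity and the Wick formulae. These give a Jacobi
identity, and from it a recursion. The recursion is solved as a sum over subsets,
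which is then averaged over permutations. The lifting theorem uses a known
computation of $\Zhu(V(R))$ and bases of the two Zhu ideals.

We bypass this theory. The recursion follows from the ordinary commutator formula and
an addition law for $\h/(1-e^{-\h x})$. Since powers $v^n$ span $\Ss(R)$, it has to
be solved only on powers, where it is Pascal's rule. The same recursion computes the
Zhu algebra, without using Zhu's associativity theorem or bases of ideals. Our lift of
a quantization map differs from the one in \cite{Cas}. It makes every chiralization
explicit, and it supplies a compatibility with $\del$ that the original lift can lack
(Remark \ref{oss:del}).

The definitions, the two statements, the recursion \eqref{eq:rec} and the
factorization of the symmetrization map through $\UU(R_L)$ are Castellan's. At $\h=0$
the recursion is a case of the Jacobi identity for the integral $\la$-bracket of
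De Sole and Kac \cite[\S1.9]{DSK06}, who also computed $\Zhu(V(R))$ in the presence
of a conformal grading \cite[Corollary 3.26]{DSK06}. The idea of staying in the
original coordinate and taking residues against $\h/(1-e^{-\h x})$ comes from
\cite{Hua} and from van Ekeren and Heluani \cite{vEH}, who use it to construct the
Zhu algebra. The addition law is a classical degenerate case of Fay's identity. For
the general deformation theory of Poisson vertex algebras, which is not needed here,
see \cite{Yan,BN}.

\paragraph{Organization of the paper.} Section \ref{sec:prelim} contains the
definitions and the standard facts that we assume. In Section \ref{sec:sum} we prove
two lemmas valid in any vertex algebra. In Section \ref{sec:main} we deduce the two
theorems and the formulae for star-deformations.

\paragraph{Notation.} The ground field is $\CC$, and $\h\in\CC$. At $\h=0$ all
expressions are read as limits. Products without parentheses are nested to the right.
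For a polynomial $F$, put $\Delta F(\la)=(F(\la+\h)-F(\la))/\h$ and
\[
\Sum_\alpha^\beta F(x)\,\delta x:=G(\beta)-G(\alpha),
\]
where $G$ is any polynomial with $\Delta G=F$. At $\h=0$ these are the derivative and
the integral. When an expression containing $\del$ is substituted for a variable,
$\del$ acts on the coefficients of the polynomial.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vertex algebras}

Let $V$ be a vertex algebra with vacuum $1$, translation operator $\del$ and
$\la$-bracket $[A_\la B]=\Res_xe^{\la x}Y(A,x)B$. Besides the vacuum axioms, we use
translation covariance, skewsymmetry and the commutator formula \cite[Chapter 4]{Kac}:
\begin{gather*}
[\del,Y(A,x)]=Y(\del A,x)=\del_xY(A,x),\qquad Y(A,x)B=e^{x\del}Y(B,-x)A,\\
[A_{(m)},Y(B,x)]=\Res_t\,(x+t)^m\,Y(Y(A,t)B,x).
\end{gather*}
Functions of $x+t$ are always expanded in nonnegative powers of $t$. For a Laurent
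series $f$, set $A_{(f)}:=\Res_xf(x)Y(A,x)$. The commutator formula and integration
by parts give, respectively,
\begin{align}
[A_{(f)},B_{(g)}]&=\Res_x\Res_t f(x+t)g(x)\,Y(Y(A,t)B,x),\label{eq:comm}\\
\Res_xf(x+t)Y(A,x)&=\Res_xf(x)Y(e^{-t\del}A,x).\label{eq:parts}
\end{align}
The operators $\del$ and $C_{(0)}$, for $C\in V$, kill $1$ and are derivations of
every product $A_{(f)}B$.

\subsection{Enveloping algebras}

A \emph{quantization map} for a filtered space $U$ is a filtered linear map
$\gr U\to U$ that induces the identity on $\gr U$. It is automatically bijective.

A \emph{sub-linear Lie algebra} is a space $\mathfrak l$ with a Lie bracket on
$\mathfrak l\oplus\CC$ for which $\CC$ is central. Ordinary Lie algebras and
symplectic vector spaces are examples. We write $\UU(\mathfrak l)$ for the enveloping
algebra of $\mathfrak l\oplus\CC$, with $1\in\CC$ identified with the unit. By the
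Poincar\'e--Birkhoff--Witt theorem, $\gr\UU(\mathfrak l)=\Ss(\mathfrak l)$. Each
quantization map $\hat\phi$ for $\UU(\mathfrak l)$ thus defines a star-product
$a\star_{\hat\phi}b:=\hat\phi^{-1}(\hat\phi(a)\hat\phi(b))$. The symmetrization map
$\ga$, determined by $\ga(v^n)=v^n$ for $v\in\mathfrak l$, gives the Gutt product
$e^u\star_\ga e^v=e^{\mathrm{BCH}(u,v)}$ \cite{Gut}. For a symplectic space this is
the Moyal--Weyl product. If the bracket depends polynomially on parameters, so does
$\star_\ga$.

Likewise, a \emph{sub-linear vertex Lie algebra} is a $\CC[\del]$-module $R$ with a
vertex Lie (that is, Lie conformal) structure on $R\oplus\CC$, for which $\CC$ is
central and $\del\CC=0$. The Leibniz rules extend its bracket to a Poisson
$\la$-bracket $\{\cdot_\la\cdot\}$ on $\Ss(R)$. We need the PBW theorem for its
enveloping vertex algebra.

\begin{theorem}[{\cite[Theorem 7.12]{BK}, \cite[Theorem 3.9]{DSK05}}]\label{thm:PBW}
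There is a vertex algebra $V(R)$, with vacuum $1$, containing $R\oplus\CC$ as a vertex
Lie subalgebra. It is filtered by the spans $F_n$ of the normally ordered products of
at most $n$ elements of $R$. The rule
$v_1\cdots v_n\mapsto{:}v_1\cdots v_n{:}$ identifies $\Ss^n(R)$ with $F_n/F_{n-1}$,
and $v_{(m)}F_n\subset F_n$ for $v\in R$ and $m\geq0$.
\end{theorem}

\subsection{Chiral star-products}

The operators \eqref{eq:Yh} are fields satisfying the vacuum axioms. They are local,
because the substitution turns $x-y$ into $z-w$ times an invertible power series. By
the chain rule, $[\del,Y_\h(A,z)]=(1+\h z)\del_zY_\h(A,z)$. These properties are the
axioms of an \emph{$\h$-vertex algebra}. Its \emph{$\h$-bracket} and
\emph{sum $\h$-bracket} are
\[
[A_\la B]_\h:=\Res_z(1+\h z)^{\la/\h}Y_\h(A,z)B,\qquad
I_\la(A,B):=A*B+\Sum_0^\la[A_xB]_\h\,\delta x,
\]
and $\Zhu_\h(V):=V/V_{(-2,\h)}V$. The usual Zhu algebra is the case $\h=1$. At $\h=0$,
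$I_\la$ is the integral $\la$-bracket ${:}AB{:}+\int_0^\la[A_xB]\,dx$. The vertex
algebra axioms can be written as identities in this one operation
\cite[\S1.9]{DSK06}.

A \emph{star-deformation} of $\Ss(R)$ (\cite{Li}, \cite[\S4.2]{Cas}) is an operation
$I_{\la,\star}=\sum_n\e^nI_{\la,n}$ that, modulo each power of $\e$, is the integral
$\la$-bracket of a vertex algebra with vacuum $1$ and translation operator $\del$, and
that satisfies
\begin{equation}\label{eq:stardef}
I_{\la,\star}(a,b)=ab+O(\e),\qquad
\frac{d}{d\la}I_{\la,\star}(a,b)=\e\{a_\la b\}+O(\e^2).
\end{equation}
When the sums are finite one sets $\e=1$. The Poisson Zhu algebra of $\Ss(R)$ is its
quotient by the ideal generated by $\del\Ss(R)$. It equals $\Ss(\g)$, where
$\g:=R/\del R$ is the sub-linear Lie algebra with bracket induced by $u_{(0)}v$. Let
$p:\Ss(R)\to\Ss(\g)$ be the projection, and write $\bar v=p(v)$.

\begin{defi}[{\cite[\S4.3]{Cas}}]\label{def:chiral}
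An operation $I_{\la,\h,\star}:\Ss(R)\otimes\Ss(R)\to\Ss(R)[\la]$ is a \emph{chiral
star-product} if:
\begin{enumerate}
\item[(i)] it is the sum $\h$-bracket of an $\h$-vertex algebra on $(\Ss(R),1,\del)$,
and at $\h=0$ it is a star-deformation;
\item[(ii)] $I_{0,\h,\star}$ descends along $p$ to a star-product on $\Ss(\g)$, and
the resulting algebra is isomorphic to the Zhu algebra of this $\h$-vertex algebra.
\end{enumerate}
It is a \emph{chiralization} of the star-product obtained in (ii) at $\h=1$.
\end{defi}

\section{The sum $\h$-bracket}\label{sec:sum}

In this section $V$ is any vertex algebra. Put
\[
\ka(x):=\frac{\h}{1-e^{-\h x}}\in x^{-1}+\CC[[x]].
\]
For $z=(e^{\h x}-1)/\h$ we have $dz=e^{\h x}dx$, $dz/z=\ka\,dx$ and
$dz/z^2=-\ka'dx$. Changing variable in the residues gives
\[
[A_\la B]_\h=[A_{\la+\h}B],\qquad A*B=A_{(\ka)}B,\qquad A_{(-2,\h)}B=(\del A)*B.
\]
Since $\Delta(e^{\la x}\ka(x))=e^{(\la+\h)x}$, the sum $\h$-bracket is a single
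residue:
\begin{equation}\label{eq:res}
I_\la(A,B)=\Res_xe^{\la x}\ka(x)Y(A,x)B.
\end{equation}
In particular $I_\la(A,1)=I_\la(1,A)=A$. Skewsymmetry and $\ka(-x)=-e^{-\h x}\ka(x)$
give
\begin{equation}\label{eq:skew}
I_\la(A,B)=I_{-\la-\del-\h}(B,A).
\end{equation}
Thus $B*A=I_{-\del-\h}(A,B)$, and we can define a $\CC[\la]$-linear operator $L_B^\la$
on $V[\la]$ by
\begin{equation}\label{eq:L}
L^\la_BA:=I_\la(A,B)-B*A=\Sum_{-\del-\h}^\la[A_xB]_\h\,\delta x.
\end{equation}

\begin{lemma}\label{lem:rec}
For all $A,B,C\in V$,
\begin{equation}\label{eq:rec}
I_\la(A,B*C)=B*I_\la(A,C)+I_\la(L^\la_BA,C).
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\ka$ gives $\ka(t)^{-1}=\ka(x+t)^{-1}-e^{-\h t}\ka(x)^{-1}$. Clear
denominators and multiply by $e^{\la(x+t)}$. With $f(x)=e^{\la x}\ka(x)$, the result is
\[
f(x+t)\ka(x)=\ka(t)\big(e^{\la t}f(x)-e^{-\h t}f(x+t)\big).
\]
Insert this in \eqref{eq:comm} and apply \eqref{eq:parts} to the second term:
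\[
[A_{(f)},B_{(\ka)}]=\Res_xf(x)\,
Y\Big(\Res_t\big(e^{\la t}-e^{-(\del+\h)t}\big)\ka(t)Y(A,t)B,\ x\Big).
\]
By \eqref{eq:res}, the inner residue is $I_\la(A,B)-I_{-\del-\h}(A,B)=L_B^\la A$. Now
apply both sides to $C$.
\end{proof}

\begin{lemma}\label{lem:nested}
For all $A,B_1,\dots,B_k\in V$,
\begin{multline}\label{eq:nested}
L^\la_{B_k}\cdots L^\la_{B_1}A=
\Sum_{-\del-\h}^{\la}\delta\la_1\Sum_{-\del-\h}^{\la_1+\h}\delta\la_2\cdots
\Sum_{-\del-\h}^{\la_{k-1}+\h}\delta\la_k\\
[\cdots[[A\,{}_{\la_1}B_1]_\h\,{}_{\la_2}B_2]_\h\cdots{}_{\la_k}B_k]_\h ,
\end{multline}
where every $\del$ acts on the whole iterated bracket.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, the image of $L_B^\la$ lies in $(\la+\del+\h)V[\la]$. By
sesquilinearity, this subspace is killed by $\Delta L_C^\la=[\,\cdot\,{}_{\la+\h}C]$
for every $C$. So when we expand $\Delta(L^\la_{B_k}\cdots L^\la_{B_1}A)$ by the
product rule $\Delta(PQ)=P(\la+\h)\,\Delta Q+(\Delta P)\,Q(\la)$, only the term in
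which $\Delta$ falls on $L_{B_1}^\la$ survives:
\[
\Delta\big(L^\la_{B_k}\cdots L^\la_{B_1}A\big)
=L^{\la+\h}_{B_k}\cdots L^{\la+\h}_{B_2}[A_\la B_1]_\h .
\]
Since $L^\la_{B_k}\cdots L^\la_{B_1}A$ vanishes at $\la=-\del-\h$, it equals
$\Sum_{-\del-\h}^\la L^{\la_1+\h}_{B_k}\cdots L^{\la_1+\h}_{B_2}
[A_{\la_1}B_1]_\h\,\delta\la_1$. The claim follows by induction on $k$.
\end{proof}

\section{Chiralization of classical star-products}\label{sec:main}

Let $R$ be a sub-linear vertex Lie algebra and $V=V(R)$. Write $\ell_A$ for the
operator $A*-$. At $\la=0$, Lemma \ref{lem:rec} reads
$[\ell_A,\ell_B]=\ell_{A*B-B*A}$. Since $\ell_A1=A$, the commutator of $*$ is a Lie
bracket. By \eqref{eq:L} it makes $R$ a sub-linear Lie algebra $R_L$, with
\[
[u,v]=\Sum_{-\del-\h}^0[u_xv]_\h\,\delta x,
\]
and $V$ is a $\UU(R_L)$-module via $\ell$.

As $\ka\in x^{-1}+\CC[[x]]$, Theorem \ref{thm:PBW} gives
$v_1*\cdots*v_n\equiv{:}v_1\cdots v_n{:}$ modulo $F_{n-1}$. Hence $X\mapsto X\cdot1$ is
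an isomorphism $\UU(R_L)\cong V$, and symmetrization gives a quantization map
\[
\phi:\Ss(R)\to V,\qquad\phi(a):=\ga(a)\cdot1,\qquad
\phi(v_1\cdots v_n)=\frac1{n!}\sum_{\sigma\in S_n}v_{\sigma(1)}*\cdots*v_{\sigma(n)}.
\]
It commutes with $\del$, because $\del$ is a derivation of $*$. If $\star_\ga$ is the
Gutt product of $R_L$, then by definition
\begin{equation}\label{eq:gutt}
\ga(b)\cdot\phi(a)=\phi(b\star_\ga a).
\end{equation}

\subsection{Explicit formulae for chiralized star-products}

Fix a basis $\{u_i\}$ of $R$ over $\CC$. Write $\del_{i_1\dots i_k}b$ for
$\del^kb/\del u_{i_1}\cdots\del u_{i_k}$, and $\{a_\la b\}_\h$ for $\{a_{\la+\h}b\}$.

\begin{theorem}\label{thm:formula}
The operation $I_{\la,\h,\star}(a,b):=\phi^{-1}I_\la(\phi(a),\phi(b))$ on $\Ss(R)$ is
\begin{equation}\label{eq:formula}
\begin{aligned}
I_{\la,\h,\star}(a,b)
&=m_{\star_\ga}\circ\exp\Big(\sum_i\del_{u_i}\otimes M_i\Big)(b\otimes a)\\
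&=\sum_{k\geq0}\frac1{k!}\sum_{i_1,\dots,i_k}
(\del_{i_1\dots i_k}b)\star_\ga M_{i_k}\cdots M_{i_1}(a),
\end{aligned}
\end{equation}
where $M_j(a)=D_j^{-\la-\del-\h}(a)-u_j\star_\ga a$ and
\begin{multline}\label{eq:D}
D_j^\la(a):=\sum_{k\geq0}\frac1{k!}\sum_{i_1,\dots,i_k}(\del_{i_1\dots i_k}a)\star_\ga
\Big(\Sum_{-\del-\h}^{\la}\delta\la_1\Sum_{-\del-\h}^{\la_1+\h}\delta\la_2\cdots\\
\cdots\Sum_{-\del-\h}^{\la_{k-1}+\h}\delta\la_k\,
\{\cdots\{\{u_j\,{}_{\la_1}u_{i_1}\}_\h\,{}_{\la_2}u_{i_2}\}_\h
\cdots{}_{\la_k}u_{i_k}\}_\h\Big).
\end{multline}
All the sums are finite, and the term $k=0$ of \eqref{eq:D} is $a\star_\ga u_j$.
\end{theorem}

\begin{proof}
For $v\in R$, put $M_v:=\phi^{-1}L_v^\la\phi$ and $M_i:=M_{u_i}$. We first prove
\eqref{eq:formula} for these operators, and then compute them.

We have $\phi(v^n)=\ell_v^n1$. Starting from $I_\la(A,1)=A$, the recursion
\eqref{eq:rec} and Pascal's rule give
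\[
I_\la(A,\ell_v^n1)=\sum_{k=0}^n\binom nk\ell_v^{\,n-k}(L_v^\la)^kA .
\]
By \eqref{eq:gutt}, this says that
\[
I_{\la,\h,\star}(a,v^n)=\sum_{k=0}^n\binom nkv^{n-k}\star_\ga M_v^k(a).
\]
If $v=\sum c_iu_i$, then $M_v=\sum c_iM_i$ and
$\frac1{k!}\del_{i_1\dots i_k}v^n=\binom nkc_{i_1}\cdots c_{i_k}v^{n-k}$. So the last
identity is \eqref{eq:formula} for $b=v^n$. Powers span $\Ss(R)$, hence
\eqref{eq:formula} holds for all $b$.

Now take $u_j$ as the first argument in \eqref{eq:formula}. The space
$(R\oplus\CC)[\la]$ is preserved by each $L^\la_{u_i}$. On it, $\phi$ is the identity
and the brackets of $V$ and $\Ss(R)$ agree. Lemma \ref{lem:nested} therefore gives
$I_{\la,\h,\star}(u_j,a)=D_j^\la(a)$. Finally, by \eqref{eq:L}, \eqref{eq:gutt} and
\eqref{eq:skew},
\[
M_j(a)=I_{\la,\h,\star}(a,u_j)-u_j\star_\ga a
=D_j^{-\la-\del-\h}(a)-u_j\star_\ga a.\qedhere
\]
\end{proof}

\begin{cor}[Free fields]
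If the $\la$-bracket of $R$ takes values in $\CC[\la]$, then \eqref{eq:formula} holds
with
\[
M_i(a)=\Sum_{-\del-\h}^\la\{a_xu_i\}_\h\,\delta x
=\sum_j\Sum_{-\del-\h}^\la\{u_j\,{}_{x+\del}\,u_i\}_\h\frac{\del a}{\del u_j}\,\delta x,
\]
where $\del$ acts on $\del a/\del u_j$. At $\h=0$, the product $\star_\ga$ is the
commutative product.
\end{cor}

\begin{proof}
Double brackets vanish, so \eqref{eq:D} gives $\Delta D_i^\la(a)=\{u_i\,{}_\la a\}_\h$.
That is, $[u_i\,{}_\la\phi(a)]=\phi\{u_i\,{}_\la a\}$. Now use skewsymmetry of both
brackets and \eqref{eq:L}. At $\h=0$ the Lie algebra $R_L$ is abelian, since
$\del\CC=0$.
\end{proof}

\subsection{Star-deformations for Poisson vertex algebras}

Formulae \eqref{eq:formula} and \eqref{eq:D} are polynomial in $\h$. At $\h=0$ their
definite sums become integrals, and we obtain the formulae of \cite[\S4.5]{Cas}.

\begin{cor}\label{cor:def}
At $\h=0$, the operation \eqref{eq:formula} is a star-deformation of $\Ss(R)$.
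\end{cor}

\begin{proof}
Apply Theorem \ref{thm:formula} to $R$ with its bracket multiplied by $\e$. The result
is polynomial in $\e$. It satisfies the identities of an integral $\la$-bracket for
every $\e\in\CC$, and hence over $\CC[\e]$.

It remains to check \eqref{eq:stardef}. We have $a\star_\ga b=ab+O(\e)$, so
\eqref{eq:D} gives
\[
D_j^\la(a)=au_j+O(\e),\qquad\frac d{d\la}D_j^\la(a)=\e\{u_j\,{}_\la a\}+O(\e^2).
\]
Thus $M_j=O(\e)$ and, by skewsymmetry,
$\frac d{d\la}M_j(a)=\e\{a_\la u_j\}+O(\e^2)$. Substituting in \eqref{eq:formula}, and
using $\sum_j(\del b/\del u_j)\{a_\la u_j\}=\{a_\la b\}$, we get \eqref{eq:stardef}.
\end{proof}

\subsection{Lifting quantization maps}

Assume now that $R=\CC[\del]\otimes\g$, with $\g$ of any dimension. We view $\Ss(\g)$
as a subalgebra of $\Ss(R)$. Let $\g_\h$ be $\g$ with its bracket multiplied by $\h$,
and let $\ga_\h:\Ss(\g)\to\UU(\g_\h)$ be the symmetrization map.

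\begin{theorem}\label{thm:lift}
Let $\hat\phi:\Ss(\g)\to\UU(\g)$ be any quantization map. There are quantization maps
$\Phi:\Ss(R)\to V(R)$, one for each $\h$, that commute with $\del$ and, at $\h=1$,
induce $\hat\phi$ on the Zhu algebras. The operation
$\Phi^{-1}I_\la(\Phi(a),\Phi(b))$ is polynomial in $\h$, and it is a chiral
star-product that chiralizes $\star_{\hat\phi}$.
\end{theorem}

We first identify the Zhu algebra.

\begin{lemma}\label{lem:zhu}
There is a surjective algebra homomorphism $q:(V,*)\to\UU(\g_\h)$ with kernel
$(\del V)*V=V_{(-2,\h)}V$, such that $q\circ\phi=\ga_\h\circ p$.
\end{lemma}

\begin{proof}
For $v\in R$ and $A\in V$, equation \eqref{eq:L} gives
\begin{equation}\label{eq:moddel}
v*A-A*v\equiv\Sum_{-\h}^0[v_xA]_\h\,\delta x=\h\,v_{(0)}A\pmod{\del V}.
\end{equation}
If $A\in R$, the congruence holds modulo $\del R$. So $v\mapsto\bar v$ is a surjective
Lie homomorphism $R_L\oplus\CC\to\g_\h\oplus\CC$ with kernel $\del R$. It induces a
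surjection $\UU(R_L)\to\UU(\g_\h)$ with kernel $(\del R)\UU(R_L)$. Through
$\UU(R_L)\cong V$ this becomes a linear map $q$ with
\[
q(v_1*\cdots*v_n)=\bar v_1\cdots\bar v_n,\qquad\ker q=(\del R)*V.
\]
Clearly $q\phi=\ga_\h p$. Since $\del$ and $v_{(0)}$ are derivations of $*$, we have
$q\del=0$ and $q(\h v_{(0)}A)=[\bar v,q(A)]$. By \eqref{eq:moddel},
$q(L_v^0A)=[q(A),\bar v]$.

Suppose that $C\in V$ satisfies $q(A*C)=q(A)q(C)$ for all $A$, as $C=1$ does. Then
\eqref{eq:rec} at $\la=0$ gives
\[
q(A*(v*C))=\bar v\,q(A)q(C)+[q(A),\bar v]\,q(C)=q(A)\,q(v*C).
\]
By induction, $q$ is multiplicative. Therefore
$\ker q=(\del R)*V\subset(\del V)*V\subset\ker q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Write $\ga_1^{-1}\hat\phi=\mathrm{id}+\sum_{j\geq1}N_j$, where $N_j$ is homogeneous of
degree $-j$ on $\Ss(\g)$. Put $N:=\sum_j\h^jN_j$ and
$\hat\phi_\h:=\ga_\h(\mathrm{id}+N)$, so that $\hat\phi_1=\hat\phi$. The product
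$\star_{\hat\phi_\h}$ is the Gutt product of $\g_\h$ transported by $\mathrm{id}+N$,
so it is a star-product with parameter $\h$.

Extend $N$ to $\Ss(R)$ by $\widetilde N(1)=0$ and, for $n\geq1$ and $v_i\in\g$,
\begin{equation}\label{eq:ext}
\widetilde N\big((\del^{k_1}v_1)\cdots(\del^{k_n}v_n)\big)
:=\Big(\frac\del n\Big)^{k_1+\dots+k_n}N(v_1\cdots v_n).
\end{equation}
This rule is multilinear and symmetric in the $n$ factors, so $\widetilde N$ is well
defined. It has three properties.
\begin{itemize}
\item It lowers the polynomial degree, as $N$ does.
\item It commutes with $\del$, because differentiating the monomial in \eqref{eq:ext}
produces $n$ terms, each contributing one more factor $\del/n$.
\item It satisfies $p\widetilde N=Np$, because both sides kill the monomial unless all
$k_i$ are $0$.
\end{itemize}
Hence $\Phi:=\phi(\mathrm{id}+\widetilde N)$ is a quantization map commuting with
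$\del$, and Lemma \ref{lem:zhu} gives
\begin{equation}\label{eq:square}
q\Phi=\ga_\h\,p\,(\mathrm{id}+\widetilde N)=\hat\phi_\h\,p.
\end{equation}
At $\h=1$ this says that $\Phi$ lifts $\hat\phi$. The transported operation is
\begin{equation}\label{eq:general}
\Phi^{-1}I_\la(\Phi(a),\Phi(b))=\sum_{m\geq0}(-\widetilde N)^m\,
I_{\la,\h,\star}\big(a+\widetilde Na,\ b+\widetilde Nb\big),
\end{equation}
with $I_{\la,\h,\star}$ as in \eqref{eq:formula}. The sum is finite and polynomial in
$\h$.

We check Definition \ref{def:chiral}. Since $\Phi$ fixes $1$ and commutes with $\del$,
\eqref{eq:general} is the sum $\h$-bracket of an $\h$-vertex algebra on
$(\Ss(R),1,\del)$. At $\h=0$ we have $\widetilde N=0$, so Corollary \ref{cor:def}
completes (i). Since $q$ is multiplicative, \eqref{eq:square} gives
\[
p\,\Phi^{-1}\big(\Phi(a)*\Phi(b)\big)
=\hat\phi_\h^{-1}\big(q\Phi(a)\,q\Phi(b)\big)=p(a)\star_{\hat\phi_\h}p(b).
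\]
Moreover $(\Ss(\g),\star_{\hat\phi_\h})\cong\UU(\g_\h)\cong\Zhu_\h(V)$ by Lemma
\ref{lem:zhu}. This proves (ii), and at $\h=1$ the product is $\star_{\hat\phi}$.
\end{proof}

If $\hat\phi$ is the symmetrization map, then $N=0$. So \eqref{eq:formula} itself
chiralizes the Gutt and Moyal--Weyl products.

\begin{oss}\label{oss:del}
In \cite[\S4.3]{Cas}, the map $\hat\phi$ is extended by matching monomial bases of the
two Zhu ideals. The criterion applied there requires the extension to commute with
$\del$, and this can fail. Take $\g=\CC u$ with zero $\la$-bracket, and
$\hat\phi(u^2)=u^2+u$. The matched extension fixes $\del(u^2)$, while commutation with
$\del$ requires the value $\del(u^2)+\del u$. The rule \eqref{eq:ext} gives this
value.
\end{oss}

\begin{oss}
The proof covers every graded star-product $\star$ on $\Ss(\g)$, for an ordinary Lie
algebra $\g$, even if $(\Ss(\g),\star)$ is not isomorphic to $\UU(\g)$. For degree
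reasons, $u\star v-v\star u=[u,v]+c(u,v)$ for $u,v\in\g$, with $c$ a scalar cocycle.
By PBW, $(\Ss(\g),\star)$ is the enveloping algebra of this sub-linear bracket
(cf.\ \cite{Sri}), and the identity is a quantization map defining $\star$. For each
$\h$, carry out the construction with $[u_\la v]=[u,v]+\h\,c(u,v)$. At $\h=1$ the
result descends to $\star$. At $\h=0$ it is a star-deformation of the Poisson vertex
algebra with $\{u_\la v\}=[u,v]$.
\end{oss}

\begin{thebibliography}{DSK06}

\bibitem[BK03]{BK} B. Bakalov and V. G. Kac, \emph{Field algebras},
Int. Math. Res. Not. 2003, no. 3, 123--159.

\bibitem[BN26]{BN} D. Butson and S. Nair, \emph{On the deformation theory of chiral
quantizations}, arXiv:2606.27341.

\bibitem[Cas23]{Cas} S. Castellan, \emph{$\h$-Vertex algebras and chiralization of
star products}, arXiv:2308.13412.

\bibitem[DSK05]{DSK05} A. De Sole and V. G. Kac, \emph{Freely generated vertex
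algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. 254 (2005),
659--694.

\bibitem[DSK06]{DSK06} A. De Sole and V. G. Kac, \emph{Finite vs affine
$W$-algebras}, Jpn. J. Math. 1 (2006), 137--261.

\bibitem[EH19]{vEH} J. van Ekeren and R. Heluani, \emph{A short construction of the
Zhu algebra}, J. Algebra 528 (2019), 85--95; arXiv:1804.00020.

\bibitem[Gut83]{Gut} S. Gutt, \emph{An explicit $*$-product on the cotangent bundle of
a Lie group}, Lett. Math. Phys. 7 (1983), 249--258.

\bibitem[Hua05]{Hua} Y.-Z. Huang, \emph{Differential equations, duality and modular
invariance}, Commun. Contemp. Math. 7 (2005), 649--706.

\bibitem[Kac98]{Kac} V. G. Kac, \emph{Vertex algebras for beginners}, 2nd ed.,
University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem[Li04]{Li} H. Li, \emph{Vertex algebras and vertex Poisson algebras},
Commun. Contemp. Math. 6 (2004), 61--110.

\bibitem[Sri61]{Sri} R. Sridharan, \emph{Filtered algebras and representations of Lie
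algebras}, Trans. Amer. Math. Soc. 100 (1961), 530--550.

\bibitem[Yan16]{Yan} S. Yanagida, \emph{Deformation quantization of vertex Poisson
algebras}, arXiv:1607.02068.

\bibitem[Zhu96]{Zhu} Y. Zhu, \emph{Modular invariance of characters of vertex operator
algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}
\end{document}
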